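# Pseudo-TI schemes below the cubic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ponomarenko proved that a pseudo-TI scheme of valency $k$ and index greater than $1+6k^2(k-1)$ is a separable TI-scheme. Later work improved the constant but not the exponent. We prove the same conclusion for index at least $k^{2.96+o(1)}$. For schemes of prime degree we lower the exponent from $3$ to $23/9$. Both results rest on an extension theorem for partial isomorphisms whose threshold is quadratic in $k$.

## 1. Introduction

Let $\mathcal X=(\Omega,S)$ be a *scheme* (a homogeneous coherent configuration) of degree $n=|\Omega|$. We call the elements of $S$ *colours* and write $r(\alpha,\beta)$ for the colour of $(\alpha,\beta)$. Put $\alpha s=\{\beta:r(\alpha,\beta)=s\}$. The valency of $s$ is $n_s=|\alpha s|$, and the intersection numbers are given by
$$|\alpha x\cap\beta y|=c_{xy^*}^{\,r(\alpha,\beta)}.$$
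Let $c(\alpha,\beta)$ be the number of points $\gamma$ with $r(\alpha,\gamma)=r(\beta,\gamma)$. The *indistinguishing number* is $c=\max_{\alpha\ne\beta}c(\alpha,\beta)$.

Let $S_i$ be the set of colours of valency $i$, and let $m=|S_1|$. Following [CP], the scheme is *pseudo-TI of valency $k$* if
$$S=S_1\cup S_k\qquad\text{and}\qquad c\le mk.$$
Its *index* is $N=n/m$. We always assume $k\ge2$.

A scheme is *schurian* if its colours are the orbitals of a transitive group. It is a *TI-scheme* if this group can be chosen so that its point stabilizer is a TI-subgroup. Every TI-scheme is pseudo-TI [CP]. An *algebraic isomorphism* is a bijection between colour sets that preserves intersection numbers. A scheme is *separable* if every algebraic isomorphism from it is induced by an isomorphism.

Pseudocyclic schemes of valency $k$ are pseudo-TI with $m=1$ and $c=k-1$ [MP, Theorem 3.2]. Every scheme of prime degree is pseudocyclic [HU].

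### Previous results

Muzychuk and Ponomarenko [MP] proved that pseudocyclic schemes of rank at least a constant times $k^4$ are schurian and separable. Chen and Ponomarenko [CP] proved that a pseudo-TI scheme with $N>1+6k^2(k-1)$ is a separable TI-scheme. Hirasaka, Kim and Ponomarenko [HKP] recast the method as a Desargues theorem.

The best general numerical criterion known to us is due to Ponomarenko [P, Theorem 5.1]: a coherent configuration of maximal valency $k$ is separable if $n>3ck(k-1)$. This covers pseudo-TI schemes with $N>3k^2(k-1)$. It also covers pseudocyclic schemes, including those of prime degree, with $n>3k(k-1)^2$. These thresholds are still cubic in $k$.

### New results

**Theorem A.** *There is an absolute constant $C$ such that every pseudo-TI scheme of valency $k$ and index*
$$N\ge C\,k^{74/25}(\log k)^{4/25}$$
*is a separable TI-scheme. Its automorphism group has order $nk$.*

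**Theorem B.** *There is an absolute constant $C$ with the following properties.*

1. *Every scheme of prime degree $p$ and valency $k$ with $p\ge Ck^{23/9}$ is cyclotomic, hence schurian, and is separable.*
2. *The automorphism group of every pseudocyclic scheme of valency $k$ and degree $n\ge Ck^{8/3}$ is a transitive Frobenius group.*

Let $\varphi:\mathcal X\to\mathcal X'$ be an algebraic isomorphism. A map $f$ from a subset of $\Omega$ to $\Omega'$ is *faithful* if $r(f\alpha,f\beta)=\varphi(r(\alpha,\beta))$ on its domain.

**Theorem C.** *If $\mathcal X$ is pseudo-TI, then every faithful map defined on at least $1000mk^2$ points extends uniquely to an isomorphism inducing $\varphi$.*

Theorem A also applies to a question of Ponomarenko and Ryabov [PR]. They study non-Frobenius schemes with the intersection numbers of an imprimitive Frobenius scheme. Among the cases they leave open are those in which a maximal chain of complement-invariant subgroups of the kernel has length $3$. In these cases $n\ge(k+1)^3$, so Theorem A shows that there are at most finitely many such schemes.

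We have not optimized the constants, so the gain over [P] is for large $k$. The criterion in [P] also remains stronger when $c$ is much smaller than $mk$. Non-Desarguesian affine planes show that the exponent in Theorem A cannot be less than $2$. We do not determine the optimal exponent.

### Method

We realize isomorphisms as cliques in a graph of pairs. For a pseudocyclic scheme paired with itself, this is the known strongly regular graph of Latin square type (see [BCN]). Theorem C says that large cliques extend to isomorphisms. We then produce large cliques by counting copies of $K_4$.

Lemma 2 uses the classical claw argument [BL, Me]. The use of the least eigenvalue to force cliques is in the spirit of [JMTZ], although we use no result from that paper.

The notation $a\ll b$ means that $a\le C'b$ for an absolute constant $C'$. Implied constants never depend on the constant $C$ in the theorems.

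## 2. The pair graph

Fix a pseudo-TI scheme $\mathcal X$ and an algebraic isomorphism $\varphi:\mathcal X\to\mathcal X'$, and identify the two colour sets by $\varphi$. The two schemes have the same parameters $n,m,k,c$.

Let $A_s$ and $A'_s$ be their adjacency matrices, and let $\mathcal A$ be the real span of the $A_s$. The map $A_s\mapsto A'_s$ extends to an algebra isomorphism $a\mapsto a'$ that commutes with transposition.

The colours in $S_1$ form a semiregular permutation group on $\Omega$. We call its $N$ orbits the *thin classes*.

Call $(\alpha,\alpha'),(\beta,\beta')\in\Omega\times\Omega'$ *compatible* if $r(\alpha,\beta)=r(\alpha',\beta')$, and *equivalent* if moreover this colour lies in $S_1$. The class of $(\alpha,\alpha')$ is
$$[\alpha,\alpha']=\{(\alpha t,\alpha't):t\in S_1\}.$$
The product of a colour with an element of $S_1$ is again a colour, the same in both schemes. So compatibility depends only on the equivalence classes.

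The *pair graph* $\Gamma$ has these classes as vertices, and two distinct classes are adjacent when they are compatible. It has $V=nN$ vertices.

Cliques of size $j$ correspond to faithful maps defined on a union of $j$ thin classes. We call the cliques of size $N$ *lines*. They correspond bijectively to the isomorphisms inducing $\varphi$.

Write $\Gamma(T)$ for the set of common neighbours of a set or tuple $T$ of vertices, and $A$ for the adjacency matrix of $\Gamma$.

**Lemma 1.**

1. *$\Gamma$ is regular of degree $k(N-1)$.*
2. *If $u,v$ are adjacent, then $N-2\le|\Gamma(u,v)|\le N-2+k(k-1)$.*
3. *If $u,v$ are distinct and non-adjacent, then $|\Gamma(u,v)|\le k^2$.*
4. *$A+kI$ is positive semidefinite.*
5. *A vertex outside a line has at most $k$ neighbours on it. If $N>k^2$, then every edge lies on at most one line.*

*Proof.* Part 1 is immediate. For colours $r,s$, put
$$J(r,s)=\sum_{x,y}c_{xy^*}^r\,c_{xy^*}^s.$$
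If $r=r(\alpha,\beta)$ and $s=r(\alpha',\beta')$, this is the number of pairs compatible with both $(\alpha,\alpha')$ and $(\beta,\beta')$. Clearly $J(r,r)\ge n$. The identity $n_sc_{xy^*}^s=n_xc_{sy}^x$ gives
$$J(r,s)=\sum_{\gamma\in\Omega}\frac{n_{r(\alpha,\gamma)}}{n_s}\,\bigl|\{\beta_1\in\alpha s:r(\beta_1,\gamma)=r(\beta,\gamma)\}\bigr|
\le\frac{k}{n_s}\sum_{\beta_1\in\alpha s}c(\beta,\beta_1).$$
Hence
$$J(r,s)\le mk^2\quad(r\ne s),\qquad n\le J(r,r)\le n+mk(k-1)\quad(r\in S_k).\tag{1}$$
Dividing by $m$, and discarding $u$ and $v$ in the adjacent case, proves parts 2 and 3.

For part 4, note that the matrices $a_s=A_s/\sqrt{n_s}$ form an orthonormal basis of $\mathcal A$ for the inner product $\operatorname{Tr}(ab^T)/n$. Put $\Phi=\sum_s a_s\otimes a'_s$, a symmetric matrix. Left multiplication by $a$ is adjoint to left multiplication by $a^T$, so $(a\otimes I)\Phi=(I\otimes a'^T)\Phi$ for $a\in\mathcal A$. Therefore
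$$\Phi^2=\Bigl(I\otimes\sum_s a'_sa_s'^T\Bigr)\Phi.$$
So every nonzero eigenvalue of $\Phi$ is an eigenvalue of a positive semidefinite matrix, and $\Phi$ is positive semidefinite. The principal submatrix of $k\Phi$ on a set of class representatives is $A+kI$.

For part 5, let $[\gamma,\gamma']$ lie outside the line of an isomorphism $f$, so that $\gamma'\ne f\gamma$. If it is adjacent to $[\beta,f\beta]$, then $r(\gamma',f\beta)=r(f\gamma,f\beta)$. This holds for at most $c\le mk$ points $\beta$, hence for at most $k$ vertices of the line.

It follows that distinct lines meet in at most $k$ vertices. An edge on two lines therefore has at least $2N-k-2$ common neighbours, and part 2 forces $N\le k^2$. ∎

Taking $\mathcal X'=\mathcal X$ and $\varphi=\mathrm{id}$ in part 5 gives:
$$\text{if }N>k^2,\text{ then }\operatorname{Aut}\mathcal X\text{ acts semiregularly on the pairs of each }s\in S_k.\tag{2}$$

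## 3. Proof of Theorem C

Uniqueness follows from Lemma 1(5). For existence, it suffices to show that every maximal clique $\mathcal K$ with
$$\eta:=k^2/|\mathcal K|\le10^{-3}$$
is a line.

Let $f:Y\to\Omega'$ be the faithful map given by $\mathcal K$, so that $|Y|=m|\mathcal K|$. Suppose that $Z=\Omega\setminus Y$ is nonempty. Both $Y$ and $Z$ are unions of thin classes, and $k^2/N\le\eta$.

Let $e_\beta$ denote the standard basis vectors of $\mathbb R^\Omega$. Put
$$\mathcal P_\beta=\mathcal Ae_\beta=\operatorname{span}\{1_{\beta s}:s\in S\},\qquad
P_\beta=\sum_s n_s^{-1}1_{\beta s}1_{\beta s}^T.$$
Thus $P_\beta$ is the orthogonal projection onto $\mathcal P_\beta$. Let $Q$ be the orthogonal projection of $\mathbb R^\Omega\otimes\mathbb R^\Omega$ onto the orthogonal complement of $\sum_{\beta\in Y}\mathcal P_\beta\otimes\mathcal P_\beta$.

We show that maximality makes $Q(e_\delta\otimes e_\delta)$ large for every $\delta\in Z$, whereas a trace computation makes it small on average.

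**Step 1: the consequence of maximality.** Since $f$ is faithful, the families $(1_{\beta s})$ and $(1_{(f\beta)s})$, indexed by $\beta\in Y$ and $s\in S$, have the same Gram matrix. So $1_{\beta s}\mapsto1_{(f\beta)s}$ defines an isometry on $\sum_{\beta\in Y}\mathcal P_\beta$. Extend it by zero on the orthogonal complement to a map $U:\mathbb R^\Omega\to\mathbb R^{\Omega'}$ of norm $1$.

Fix $\delta\in Z$ and put
$$g=Ue_\delta,\qquad h=\frac1{|Y|}\sum_{\beta\in Y}1_{\beta\,r(\beta,\delta)}.$$
The entries of $h$ are nonnegative and sum to $k$. Its entry at $\delta$ is $1$, and the others are at most $c/|Y|\le k/|\mathcal K|$. Hence $\|h-e_\delta\|^2\le\eta$.

The entry of $Uh$ at $\delta'$ is the proportion of vertices of $\mathcal K$ adjacent to $[\delta,\delta']$. By maximality, this vertex has a non-neighbour in $\mathcal K$. By Lemma 1(3), the entry is therefore at most $\eta$.

Since $\|Uh\|=\|h\|\ge1$ and $\|g-Uh\|\le\sqrt\eta$, we have $\|g\|\ge1-\sqrt\eta$ and $\|g\|_\infty\le2\sqrt\eta$. With $g^2$ denoting the pointwise square, this gives
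$$\|g-g^2\|\ge1-3\sqrt\eta.$$

Let $\pi(a\otimes b)=ab$ denote pointwise multiplication on either point set; it has norm $1$. The operator $U\pi-\pi(U\otimes U)$ has norm at most $2$. It vanishes on $\mathcal P_\beta\otimes\mathcal P_\beta$ for $\beta\in Y$, and it sends $e_\delta\otimes e_\delta$ to $g-g^2$. Therefore
$$\|Q(e_\delta\otimes e_\delta)\|\ge\tfrac12-\tfrac32\sqrt\eta\qquad(\delta\in Z).\tag{3}$$

**Step 2: a trace identity.** Put $\sigma=|S|\ge n/k$ and
$$E=\sum_s n_s^{-1}A_sA_s^T\in\mathcal A.$$
This matrix is positive semidefinite. Its diagonal entries equal $\sigma$, its row sums equal $n$, and its other entries lie between $0$ and $c/k\le m$. So for every $\delta\in\Omega$,
$$\|(E/\sigma-I)e_\delta\|^2\le mn/\sigma^2\le\eta.$$

The vector $y_\delta=(E/\sigma)^{1/2}e_\delta$ is a unit vector in $\mathcal P_\delta$. Since $|\sqrt x-1|\le|x-1|$ for $x\ge0$, we have $\|y_\delta-e_\delta\|\le\sqrt\eta$. Put $w_\delta=y_\delta\otimes y_\delta$. By (3),
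$$\|Qw_\delta\|\ge\tfrac12-\tfrac72\sqrt\eta>0.38\qquad(\delta\in Z).\tag{4}$$

Let $\mathcal B$ be the algebra of matrices commuting with $\mathcal A$. Each $\mathcal P_\beta$ is $\mathcal A$-invariant and $\mathcal A$ is closed under transposition, so $P_\beta\in\mathcal B$. For $b\in\mathcal B$,
$$\operatorname{Tr}(bP_\delta)=\sum_s n_s^{-1}\langle A_s^Te_\delta,bA_s^Te_\delta\rangle
=\langle e_\delta,Ebe_\delta\rangle=\sigma\langle y_\delta,by_\delta\rangle.$$
Writing $p_\delta=P_\delta\otimes P_\delta$, we obtain by linearity
$$\operatorname{Tr}(bp_\delta)=\sigma^2\langle w_\delta,bw_\delta\rangle\qquad(b\in\mathcal B\otimes\mathcal B).\tag{5}$$

**Step 3: homogeneity.** Let $R=\sum_{\beta\in\Omega}p_\beta$. We claim that for every $j\ge0$ the number $\operatorname{Tr}(R^jp_\delta)$ is independent of $\delta$.

With $\beta_0=\delta$, this number is the sum of $\bigl(\operatorname{Tr}P_{\beta_0}\cdots P_{\beta_j}\bigr)^2$ over all $\beta_1,\dots,\beta_j$. Taking indices modulo $j+1$, we have
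$$\operatorname{Tr}P_{\beta_0}\cdots P_{\beta_j}=\sum_{s_0,\dots,s_j}\ \prod_{i=0}^j\frac{|\beta_is_i\cap\beta_{i+1}s_{i+1}|}{n_{s_i}}.$$
This depends only on the colours $r_i=r(\beta_i,\beta_{i+1})$. The number of closed walks at $\delta$ with these colours is a diagonal entry of $A_{r_0}\cdots A_{r_j}$, which is independent of $\delta$. The claim follows.

The pseudoinverse $R^+$ is a polynomial in $R$. Hence
$$\operatorname{Tr}(R^+p_\delta)=\frac1n\operatorname{Tr}(R^+R)\le n.$$

The projection $Q$ is a polynomial in $\sum_{\beta\in Y}p_\beta$, so it lies in $\mathcal B\otimes\mathcal B$. Also $w_\delta$ lies in the range of $p_\delta$, hence in the range of $R$. By Cauchy–Schwarz and (5),
$$\|Qw_\delta\|^4=\langle Qw_\delta,w_\delta\rangle^2
\le\langle w_\delta,R^+w_\delta\rangle\langle Qw_\delta,RQw_\delta\rangle
\le\frac n{\sigma^4}\operatorname{Tr}(QRQp_\delta).$$

Let $F_Y$ and $F_Z$ be the averages of $p_\beta$ over $Y$ and $Z$. Then $QF_Y=0$, so $QRQ=|Z|\,QF_ZQ$. Averaging over $\delta\in Z$, with $\|\cdot\|_2$ the Hilbert–Schmidt norm, gives
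$$\frac1{|Z|}\sum_{\delta\in Z}\|Qw_\delta\|^4
\le\frac{n|Z|}{\sigma^4}\|QF_ZQ\|_2^2
\le\frac{n|Z|}{\sigma^4}\|F_Z-F_Y\|_2^2.\tag{6}$$

**Step 4: a second moment.** We have $\operatorname{Tr}(p_\beta p_\gamma)=(\operatorname{Tr}P_\beta P_\gamma)^2\le\sigma^2$. If $r=r(\beta,\gamma)\in S_k$, then
$$\operatorname{Tr}P_\beta P_\gamma=\sum_{x,y}\frac{(c_{xy^*}^r)^2}{n_xn_y}.$$
Exactly $2m$ nonzero terms have $x$ or $y$ in $S_1$, and each of them equals $1/k$. By (1), the sum lies between $n/k^2$ and $(1+2\eta)n/k^2$. So for $\beta,\gamma$ in different thin classes,
$$n^2/k^4\le\operatorname{Tr}(p_\beta p_\gamma)\le(1+5\eta)\,n^2/k^4.$$
Expanding the square yields
$$\|F_Z-F_Y\|_2^2\le10\eta\frac{n^2}{k^4}+m\sigma^2\Bigl(\frac1{|Y|}+\frac1{|Z|}\Bigr).$$

Since $\sigma\ge n/k$ and $|Y|+|Z|=n$, the right side of (6) is at most
$$10\eta+mk^2/|Y|=11\eta\le0.011.$$
By (4), the left side exceeds $0.38^4>0.02$. This contradiction proves Theorem C. ∎

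## 4. Sets that meet every line in few vertices

From now on $M=1000k^2$ and $N\ge200M$. By Theorem C, every clique of size at least $M$ lies on a line.

We count edges and cliques as ordered tuples. A *non-edge* is an ordered pair of distinct non-adjacent vertices. For a vertex set $W$, let $K_j(W)$ be the number of $j$-cliques in $W$, let $\overline K(W)$ be the number of non-edges in $W$, and let $\lambda(W)$ be the largest eigenvalue of the induced subgraph. Then
$$K_2(W)\le\lambda(W)|W|,\qquad K_3(W)+kK_2(W)\ge\lambda(W)^3.\tag{7}$$
For the second inequality, the left side equals $\sum_i\lambda_i^2(\lambda_i+k)$, summed over the eigenvalues of the induced subgraph. Every term is nonnegative by Lemma 1(4).

Call $W$ *scattered* if it has fewer than $M$ vertices on each line. Call a clique *free* if it lies on no line. If $T$ is a free clique or a non-edge, then every line omits a vertex of $T$. So by Lemma 1(5),
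$$\Gamma(T)\text{ has at most }k\text{ vertices on each line.}\tag{8}$$

**Lemma 2.** *If $W$ is scattered, then $K_2(W)\le4\sqrt M\,|W|^{3/2}$. Consequently $\overline K(W)\ge|W|^2/2$ if $|W|\ge100M$, and in all cases*
$$|W|^2\le2\overline K(W)+(100M)^2.\tag{9}$$

*Proof.* Suppose that the first inequality fails. Then some nonempty $W_0\subseteq W$ induces a subgraph of minimum degree at least $d=2\sqrt{M|W|}$. Since $d\le|W|$, we have $d\ge4M$. Put $s=\lceil2|W|/d\rceil$, so that $(s-1)k^2<d/2$.

Consider an independent subset of $W_0$ of size at most $s$. By Lemma 1(3), each of its vertices has more than $d/2$ private neighbours in $W_0$, meaning neighbours adjacent to no other vertex of the subset. As $sd/2\ge|W|$, no independent subset has size $s$.

Now take an independent subset of maximum size. The private neighbours of any one of its vertices form a clique, since two non-adjacent ones could replace that vertex. This clique has more than $2M$ vertices and so lies on a line, a contradiction.

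If $|W|\ge100M$, the first inequality gives $K_2(W)\le0.4|W|^2$. The remaining assertions follow. ∎

**Lemma 3.** *Let $e$ be a non-edge, let $B=\Gamma(e)$ be nonempty, and let $\theta\ge\max(\lambda(B),\sqrt N)$. For each vertex $x$ of $\Gamma$, put $t_x=|\Gamma(x)\cap B|$. Then*
$$\sum_x t_x^4\ll k^4\theta^2|B|\log k.$$

*Proof.* For $t\ge2k$, let $W=\{x:t_x\ge t\}$. We first show that $W$ is scattered. Let $L$ be a line. By (8), each vertex of $W\cap L$ has at least $k$ neighbours in $B\setminus L$. Each vertex of $B\setminus L$ has at most $k$ neighbours on $L$. Hence $|W\cap L|\le|B|\le k^2<M$.

Cauchy–Schwarz for the form $A+kI$, together with Lemma 2 and (7), gives
$$(t|W|)^2\le\bigl(K_2(W)+k|W|\bigr)\bigl(K_2(B)+k|B|\bigr)\ll k|W|^{3/2}\,\theta|B|.$$
Therefore
$$t^4|W|\ll k^2\theta^2|B|^2\le k^4\theta^2|B|.$$
Summing over $t=2k,4k,8k,\dots$ up to $k^2$ handles the vertices with $t_x\ge2k$. The other vertices contribute at most
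$$8k^3\sum_xt_x\le8k^4N|B|\le8k^4\theta^2|B|.\qquad∎$$

## 5. Proof of Theorem A

**Proposition 4.** *If $C$ is large enough and $N\ge Ck^{74/25}(\log k)^{4/25}$, then more than half of the edges of $\Gamma$ lie on lines.*

*Proof.* Put $\theta_0=N/(10k)$. For large $C$,
$$N\ge200M,\qquad\theta_0^2\ge N,\qquad\theta_0^3\ge16k^5.$$
Suppose that at least half of the edges are free. We will find many free $4$-cliques inside the common neighbourhoods of non-edges, and show that $\Gamma$ has too few free $4$-cliques to supply them.

Below, $e$ ranges over the non-edges for which $B_e=\Gamma(e)$ is nonempty. Put $\theta_e=\max(\theta_0,\lambda(B_e))$. Call $e$ *rich* if
$$K_3(B_e)\ge\frac{\theta_e^3|B_e|}{2k^2},$$
and put $a=\sum_{e\text{ rich}}K_3(B_e)$.

**Step 1: $a$ is large.** Counting paths of length two gives
$$\sum_e|B_e|\le Vk^2N^2.\tag{10}$$
By (8), Lemma 1(2) and Lemma 2, the common neighbourhood of a free edge contains at least $(N-2)^2/2$ non-edges. Hence
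$$\sum_eK_2(B_e)\ge\tfrac14Vk(N-1)(N-2)^2\ge\tfrac15VkN^3.$$
By (7) and (10), the terms with $\lambda(B_e)<\theta_0$ contribute at most $VkN^3/10$.

If $\lambda(B_e)\ge\theta_0$, then (7) and $|B_e|\le k^2$ give
$$K_3(B_e)\ge\theta_e^3-k^3\theta_e\ge\tfrac12\theta_e^3\ge\frac{\theta_0^2}{2k^2}K_2(B_e).$$
In particular, such an $e$ is rich. Summing over these $e$ gives
$$a\ge\frac{\theta_0^2}{2k^2}\cdot\frac{VkN^3}{10}=\tfrac12VN^2\theta_0^3.\tag{11}$$
Every non-rich $e$ has $\theta_e=\theta_0$. By (10) and (11), the non-rich $e$ contribute at most $a$ to $\sum_eK_3(B_e)$. Thus
$$\sum_eK_3(B_e)\le2a.\tag{12}$$

**Step 2: there are few free $4$-cliques.** Let $q$ be their number. Since an edge lies on at most one line, a free $4$-clique $(x,y,z,w)$ has $(x,y,z)$ or $(x,y,w)$ free. Hence $q\le2\sum_T|\Gamma(T)|$, where $T$ ranges over the free triangles.

The graph has at most $2VkN^2$ triangles. By (8), (9), (11) and (12),
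$$\sum_T|\Gamma(T)|^2\le4a+2VkN^2(100M)^2\ll a.$$
Cauchy–Schwarz now gives
$$q\ll(VkN^2a)^{1/2}.\tag{13}$$

**Step 3: rich non-edges yield many free $4$-cliques.** Let $e$ be rich, and write $B=B_e$ and $\theta=\theta_e$. For $w\in B$, put
$$B_w=B\cap\Gamma(w),\qquad d_w=|B_w|,\qquad f_w=K_2(B_w).$$
Omit vertices with $d_w=0$ from the sums below. Applying (7) to each $B_w$ gives
$$K_4(B)+kK_3(B)\ge\sum_w(f_w/d_w)^3.$$
We have $\sum_wf_w=K_3(B)$. Also $\sum_wd_w^2\le\theta^2|B|$, and therefore $\sum_wd_w^{3/2}\le\theta^{3/2}|B|$. By Hölder's inequality and richness,
$$\sum_w(f_w/d_w)^3\ge\frac{K_3(B)^3}{\theta^3|B|^2}\ge\frac{\theta^3}{4k^4}K_3(B).$$

By (8), at most $kK_3(B)$ of the $4$-cliques in $B$ lie on lines. Let $q_e$ be the number of free $4$-cliques in $B$. Since $\theta^3\ge16k^5$,
$$q_e\ge\Bigl(\frac{\theta^3}{4k^4}-2k\Bigr)K_3(B)\ge\frac{\theta^3}{8k^4}K_3(B)\ge\frac{\theta^6|B|}{16k^6}.\tag{14}$$

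**Step 4: double counting.** For rich $e$, the sum of $|\Gamma(T)|$ over the $4$-cliques $T$ in $B_e$ is at most $\sum_x|\Gamma(x)\cap B_e|^4$. By Lemma 3 and (14), this is at most $\Lambda q_e$, where $\Lambda$ is independent of $e$ and
$$\Lambda\ll k^{10}\theta_0^{-4}\log k.$$

Consider all pairs $(e,T)$ with $e$ rich and $T$ a free $4$-clique in $B_e$. By Markov's inequality, at least half of them have $|\Gamma(T)|\le2\Lambda$. Each such $T$ occurs in at most $4\Lambda^2$ pairs, because both vertices of $e$ lie in $\Gamma(T)$. Hence, by (14) and (13),
$$\frac{\theta_0^3a}{8k^4}\le\sum_{e\text{ rich}}q_e\le8\Lambda^2q\ll k^{20}\theta_0^{-8}(\log k)^2\,(VkN^2a)^{1/2}.$$

Squaring gives $a\theta_0^{22}\ll VN^2k^{49}(\log k)^4$. By (11), we get $\theta_0^{25}\ll k^{49}(\log k)^4$, that is,
$$N\ll k^{74/25}(\log k)^{4/25}.$$
This is a contradiction for large $C$. ∎

*Proof of Theorem A.* By Proposition 4, the pair graph of every algebraic isomorphism has a line. So $\mathcal X$ is separable.

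Now take $\mathcal X'=\mathcal X$ and $\varphi=\mathrm{id}$, and let $G=\operatorname{Aut}\mathcal X$. Proposition 4 gives
$$|G|\,N(N-1)>\tfrac12Vk(N-1),$$
so $|G|>nk/2$. By (2), $G$ acts semiregularly on the $nk$ pairs of each colour in $S_k$. Therefore $|G|=nk$, and $G$ is transitive on each such colour.

It follows that $G$ is transitive on $\Omega$, and hence on each colour in $S_1$. So $\mathcal X$ is the scheme of $G$. Finally, $G_\alpha=G_\beta$ if $r(\alpha,\beta)\in S_1$, and $G_\alpha\cap G_\beta=1$ otherwise. Thus $G_\alpha$ is a TI-subgroup. ∎

## 6. Proof of Theorem B

When a scheme is paired with itself, the pigeonhole principle supplies many cliques. This gives a large automorphism group under a weaker hypothesis. The estimate for candidate colours below adapts the counting in [CP, Section 5].

**Proposition 5.** *For each $j\ge2$ there is a constant $C_j$ with the following property. If $\mathcal X$ is pseudo-TI and $N\ge C_jk^{(5j-2)/(2j-1)}$, then*
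$$|\operatorname{Aut}\mathcal X|\ge\frac{nk}{C_jD^j},\qquad\text{where } D=\max(1,k^3/N).$$

*Proof.* Take $\mathcal X'=\mathcal X$ and $\varphi=\mathrm{id}$. In this proof, implied constants may depend on $j$ but not on $C_j$.

For points $\alpha,\beta,\gamma$, define the set of candidate colours
$$\Sigma_\alpha(\beta,\gamma)=\{r(\beta,\gamma_1):r(\alpha,\gamma_1)=r(\alpha,\gamma)\}.$$
It contains $r(\beta,\gamma)$, has at most $k$ elements, and depends only on $r(\alpha,\beta)$ and $r(\alpha,\gamma)$.

A fixed colour $s\ne r(\beta,\gamma)$ belongs to this set for at most $\sum_{\gamma_1\in\beta s}c(\gamma,\gamma_1)\le kc$ points $\alpha$. These points make up a proportion at most $k^2/N$ of $\Omega$.

Choose $\alpha_1,\alpha_2,\alpha_3,\delta_1,\dots,\delta_j$ independently and uniformly from $\Omega$. Call the tuple *good* if the following conditions hold.

- Its points lie in distinct thin classes.
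- For each $i$, the set $\Sigma_{\alpha_1}(\alpha_3,\delta_i)\cap\Sigma_{\alpha_2}(\alpha_3,\delta_i)$ has at most $8jD$ elements.
- For $i<i'$, the set $\bigcap_{l=1}^3\Sigma_{\alpha_l}(\delta_i,\delta_{i'})$ is a singleton.

Each set in the second condition has expected size at most $1+k^3/N\le2D$. Each set in the third fails to be a singleton with probability at most $k(k^2/N)^2$. So the tuple fails to be good with probability at most
$$\frac{(j+3)^2}N+\frac14+\frac{j^2k^5}{N^2}.$$
Since $(5j-2)/(2j-1)>5/2$, this is at most $1/2$ for large $C_j$.

We now count the colour patterns of good tuples. There are at most $n/k$ choices for $r(\alpha_1,\alpha_2)$. For each of the other $j+1$ points there are then at most $n$ choices for its pair of colours from $\alpha_1$ and $\alpha_2$. Each $r(\alpha_3,\delta_i)$ has at most $8jD$ choices, and the remaining colours are determined. So there are $\ll n^{j+2}D^j/k$ patterns.

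By Cauchy–Schwarz, there are $\gg n^{j+4}k/D^j$ pairs of good tuples with the same pattern. Each pair gives a $(j+3)$-clique of $\Gamma$, and each clique arises at most $m^{j+3}$ times. Hence
$$K_{j+3}(\Gamma)\gg VkN^{j+2}/D^j.\tag{15}$$

Let $W$ be the common neighbourhood of a free edge. It is scattered and has at most $2N$ vertices. We claim that $K_i(W)\ll N^2k^{2i-4}$ for $2\le i\le j+1$.

This is clear for $i=2$. For the inductive step, apply (9) to $W\cap\Gamma(T)$ for each $i$-clique $T$ in $W$. Cauchy–Schwarz and Lemma 1(3) give
$$K_{i+1}(W)^2\le K_i(W)\bigl(2|W|^2k^{2i}+(100M)^2K_i(W)\bigr),$$
which proves the claim.

So the number of $(j+3)$-cliques whose first edge is free is $\ll VkN^3k^{2j-2}$. The hypothesis gives $(N/k^2)^{j-1}\ge C_jD^j$. For large $C_j$, these cliques therefore account for at most half of the lower bound in (15).

At most $|\operatorname{Aut}\mathcal X|\,N^2(2N)^{j+1}$ of the $(j+3)$-cliques have their first edge on a line. Comparing with (15) and using $V=nN$ proves the proposition. ∎

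*Proof of Theorem B.* Here $m=1$ and $N=n$. Let $G=\operatorname{Aut}\mathcal X$. By (2), a nonidentity element of $G$ fixes at most one point, and every point stabilizer has order at most $k$.

The stabilizers of the points in a non-regular orbit together contain at least $|G|/2$ nonidentity elements. These sets of elements are disjoint for different orbits. So $G$ has at most one non-regular orbit.

*Part 2.* Apply Proposition 5 with $j=2$. Here $D\le k^{1/3}$, so $|G|\ge nk^{1/3}/C_2$, which exceeds $n$ when $k>C_2^3$. For the finitely many smaller $k$, we may take $C$ so large that Theorem A applies, and again $|G|>n$.

So no orbit is regular. Hence $G$ has exactly one orbit and is a Frobenius group.

*Part 1.* Apply Proposition 5 with $j=5$. Here $D\le k^{4/9}$, so $|G|\ge Ck^{4/3}/C_5>k$ for large $C$. Thus every orbit has more than one point.

The size of a smallest orbit divides $|G|$, and all other orbits have size $|G|$. So this size divides $p$, and $G$ is transitive. In particular, $G$ contains a $p$-cycle. We may therefore take $\Omega=\mathbb F_p$, with all colours invariant under translations.

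We finish with Schur's multiplier argument. For a prime $\ell\ne p$,
$$A_s^\ell\equiv A_{\ell s}\pmod\ell,\tag{16}$$
where $\ell s$ is the image of $s$ under multiplication by $\ell$. So $\ell s$ is a union of colours, and by comparing valencies it is a single colour.

Thus $\mathbb F_p^\times$ permutes the non-diagonal colours, and it does so transitively. The sets $\{x:r(0,x)=s\}$ for these colours are therefore the cosets of its subgroup of order $k$. So $\mathcal X$ is cyclotomic.

The same argument applies to any algebraically isomorphic scheme, which is therefore isomorphic to $\mathcal X$. It remains to consider an algebraic automorphism of $\mathcal X$. By (16), it commutes with the action of $\mathbb F_p^\times$ on the non-diagonal colours. A transitive abelian permutation group is its own centralizer, so the algebraic automorphism is induced by a multiplication. Hence $\mathcal X$ is separable. ∎
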